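\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\T}{\mathsf T}
\newcommand{\U}{\mathsf U}
\newcommand{\oa}{\overline A}
\newcommand{\Eab}{{}_\alpha\E_\beta}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Homf}{\Hom^{\mathrm f}}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\pf}{\noindent\underline{Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{MORPHISMS IN THE FUKAYA TYPE CATEGORY\\ OF AN ASSOCIATIVE ALGEBRA}
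\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In Fukaya's theory \cite{Fu}, Floer cochains can be composed, and the composition is associative up to a coherent system of homotopies. Nest and Tsygan \cite{NT1,NT2} found a counterpart of this structure in noncommutative geometry. Let $A$ be a unital algebra over $k$, and let $\E$ be its differential graded (dg) algebra of Hochschild cochains. To automorphisms $\alpha,\beta$ they attach the complex
$$\C(\alpha,\beta)=C_*(\E,\Eab).$$
The main theorem of \cite{NT1} provides products
\begin{align}
\bullet&:C_*(A,A_\alpha)\otimes\C(\alpha,\beta)\to C_*(A,A_\beta),\label{p1}\\
\bullet&:\C(\alpha,\beta)\otimes\C(\beta,\gamma)\to\C(\alpha,\gamma)\label{p2}
\end{align}
which are associative up to homotopy. If the total complex is formed with direct products, one gets a second version $\C_\infty$, with cohomology $\cH^*_\infty$.

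Two problems were left open there. The first is the conjecture that \eqref{p2} and \eqref{p1} come from an $A_\infty$ category and an $A_\infty$ functor. The second is the expectation that this functor is fully faithful on infinite chains, that is, that for a large class of algebras
\begin{equation}\label{exp}
\cH^*_\infty(\alpha,\beta)\iso\Hom\bigl(H_*(A,A_\alpha),H_*(A,A_\beta)\bigr).
\end{equation}

We prove the conjecture over any ground ring, in a stronger form. There is a strictly associative dg category whose objects are all bimodules, and $M\mapsto C_*(A,M)$ is a dg functor on it (Theorem \ref{strict}). The complexes $\C(\alpha,\beta)$ are deformation retracts of its complexes of morphisms, and the induced products are exactly \eqref{p1} and \eqref{p2} (Theorem \ref{ainf}).

Our main results concern \eqref{exp}, over a field. The answer depends on how tensor products of cochains are understood. The definition in \cite{NT1} uses algebraic tensor products, while the computation of $\cH_\infty^*$ there uses completed ones. We treat both.

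With completed tensor products, \eqref{exp} holds for \emph{every} algebra, and even for arbitrary bimodules in place of $A_\alpha$ and $A_\beta$ (Theorem \ref{complete}). With algebraic tensor products, the statement for arbitrary bimodules holds if and only if $A$ is finite-dimensional (Corollary \ref{findim}).

Next we compute the algebraic version. Let $A$ be finite over a finitely generated central subalgebra $Z$. For instance, $A$ may be the ring of functions on any affine scheme $X$ of finite type. Call an operator $\theta$ between $Z$-modules \emph{finite} if the operators $p\mapsto\theta(zp)$, $z\in Z$, span a finitely generated $Z$-module. Writing $\Homf$ for the space of finite operators, we show that
\begin{equation}\label{ans}
\cH^n_\infty(\alpha,\beta)\iso\prod_i\Homf\bigl(H_i(A,A_\alpha),H_{i-n}(A,A_\beta)\bigr)
\end{equation}
(Theorem \ref{centre}). So for $A=k[X]$, formula \eqref{exp} holds if and only if the fixed scheme of $\alpha$ is finite or that of $\beta$ is empty. In particular, the description of $\cH^*_\infty(1,1)$ as the ring of all operators on forms, given in \cite[Section 6]{NT1} for nonsingular $X$, is correct after completion. Without completion it fails whenever $\dim X>0$.

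Finally, let $A$ be smooth and Noetherian, such as a Weyl algebra or the enveloping algebra of a finite-dimensional Lie algebra. We show that
$$\cH^n_\infty(1,1)\simeq HH_{-n}(\cP),$$
where $\cP$ is the dg category of bimodules perfect as right modules, and we give a similar formula for all $\alpha,\beta$ (Theorem \ref{smooth}). By \cite{To}, $\cP$ is the inner object of endomorphisms of the category of perfect $A$-modules. This makes precise the analogy with inner endomorphisms that motivated \cite{NT1}. We prove only an additive isomorphism here, and we do not compute the algebraic version for general infinite-dimensional algebras outside these two classes.

Let us indicate the closest earlier work. For $\alpha=\beta=1$, the $A_\infty$ algebra and the $A_\infty$ module are described by Tamarkin and Tsygan \cite{TT}. Twisted coefficients appear in the theory of categories in dg cocategories with a trace functor \cite{Ts,We,NT3}. Sections 2--4 belong to this circle of ideas. They rest on the bialgebra of \cite{GJ,GV} and on Quillen's description of Hochschild chains \cite{Q}. What they add is the strict model and its explicit comparison with $\bullet$.

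The complex $\C_\infty$ is a Hochschild complex of the second kind in the sense of Polishchuk and Positselski \cite{PP}. They compare such complexes with the Hochschild complexes of categories of modules, assuming a resolution of the diagonal; see \cite{GHLR} for a cohomological variant. Theorem \ref{smooth} is a comparison of this type, proved by another method. Finite operators are a relative form of Sweedler's finite dual \cite{Sw}. Differential operators are known to arise as a tensor product over $\E$, and as local cohomology of $\End_kA$ along the diagonal \cite{Ha,Ji}. In \eqref{ans} the diagonal is replaced by the family of all finite correspondences.

\section{The Hochschild cochain complex}

In Sections 2--4, $k$ is a commutative ring, $A$ is a unital dg algebra, and bimodules are unital dg bimodules. Differentials have degree $1$. We use the Koszul sign rule throughout. For a homogeneous linear map put $\partial f=df-(-1)^{|f|}fd$.

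Let $\T=\bigoplus_{n\ge0} A[1]^{\otimes n}$ be the bar construction, with counit $\varepsilon$ and coproduct $\Delta c=c_{(1)}\otimes c_{(2)}$. Its elements are words $c=[a_1|\dots|a_n]$. Let $\tau:\T\to A$ be the projection to words of one letter. The differential of $\T$ is fixed by $\partial\tau+\tau*\tau=0$, where $*$ is convolution. A map is \emph{normalized} if it vanishes whenever one of the letters is $1$. The algebra $\E$ consists of the normalized maps $\T\to A$, with the product $*$ and the differential $\delta=\partial+[\tau,\,\cdot\,]$.

Let $\alpha,\beta$ be unital endomorphisms of $A$; they act on words letter by letter. The $\E$-bimodule $\Eab$ is the same space as $\E$, with
$$D\cdot D_0\cdot E=(D\alpha)*D_0*(\beta E),\qquad \delta D_0=\partial D_0+\tau\cdot D_0-(-1)^{|D_0|}D_0\cdot\tau.$$
We write $A_\alpha$ for $A$ with the right action twisted by $\alpha$.

For a dg $\T$-bicomodule $Y$, a bimodule $N$ and a map $f:Y\to N$, put
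$$\delta f=\partial f+\tau*f-(-1)^{|f|}f*\tau .$$
Let $\T(N)=\T\otimes N\otimes\T$, with coactions $\Delta_l,\Delta_r$ and projection $e=\varepsilon\otimes1\otimes\varepsilon$ to $N$. Its differential is the tensor product differential plus two terms, in which the adjacent letters act on $N$. Their signs are fixed by $\delta e=0$. This bicomodule is cofree: composition with $e$ identifies morphisms of dg bicomodules $Y\to\T(N)$ with maps $f:Y\to N$ of degree zero such that $\delta f=0$.

Define $\E(M,N)$ to be the complex of normalized maps $\varphi:\T(M)\to N$, with the differential $\delta$. No condition is imposed on the argument from $M$. Convolution makes it a dg $\E$-bimodule.

Let $\U$ be the bar construction of $\E$, with projection $\tau_\E:\U\to\E$. Recall from \cite{GJ,GV} (see also \cite{Ts}) that $\U$ is a dg bialgebra and $\T$ is a dg module coalgebra over it:
\begin{align*}
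[D_1|\dots|D_l]\cdot[a_1|\dots|a_n]&=\sum\pm[a_1|\dots|D_1(\dots)|\dots|D_l(\dots)|\dots|a_n],\\
[E_1|\dots|E_r]\star[D_1|\dots|D_l]&=\sum\pm[D_1|\dots|E_1\{\dots\}|\dots|E_r\{\dots\}|\dots|D_l].
\end{align*}
The sums run over all ways to substitute disjoint, possibly empty, blocks of consecutive letters, keeping their order. The braces are $E\{g\}(c)=E(g\cdot c)$ for $g\in\U$. Put
$$\U(M,N)=\U\otimes\E(M,N)\otimes\U.$$
For $\varphi\in\E(M,N)$, $\psi\in\E(N,P)$ and $g,g'\in\U$, define
$$\psi\{g,\varphi,g'\}(c,m,c')=\pm\psi\bigl(g\cdot c_{(1)},\ \varphi(c_{(2)},m,c'_{(1)}),\ g'\cdot c'_{(2)}\bigr).$$
This is a normalized cochain.

\begin{proposition}\label{bico}
There are associative morphisms of dg bicomodules
$$\U(M,N)\otimes\T(M)\to\T(N),\qquad \U(N,P)\otimes\U(M,N)\to\U(M,P)$$
over $\cdot$ and $\star$. Their projections to $N$ and to $\E(M,P)$ are obtained by applying $e$ to the first factor, and then evaluating, respectively forming $\psi\{g,\varphi,g'\}$.
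\end{proposition}

\pf Let $Y$ be a dg $\U$-bicomodule. The action $\U\otimes\T\to\T$ makes $Y\otimes\T(M)$ a dg $\T$-bicomodule, and
$$\tau(g\cdot c)=\varepsilon(g)\tau(c)+\tau_\E(g)(c).$$
Hence a map $Y\to\E(M,N)$ is annihilated by $\delta$, formed for the algebra $\E$, if and only if its adjoint $Y\otimes\T(M)\to N$ is annihilated by $\delta$. By cofreeness, morphisms $Y\to\U(M,N)$ correspond bijectively to morphisms $Y\otimes\T(M)\to\T(N)$ whose projection to $N$ is normalized.

The identity of $\U(M,N)$ gives the first map. Applying it twice, and taking $Y=\U(N,P)\otimes\U(M,N)$ with the coactions given by $\star$, we get the second. The two triple compositions both correspond to applying the first map three times, so they agree. \epf

\section{The Hochschild chain complex}

Put $\oa=A/k\cdot1$, and let $C_*(A,M)=\bigoplus_n M\otimes\oa[1]^{\otimes n}$ be the normalized chain complex. Define
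$$\F(M,N)=C_*(\E,\E(M,N)).$$
For $u=(m,c)\in C_*(A,M)$, $x=(\varphi,g)\in\F(M,N)$ and $y=(\psi,g')\in\F(N,P)$, put
\begin{align}
\rho(x)u&=\pm\bigl(\varphi(c_{(3)},m,c_{(1)}),\ g\cdot c_{(2)}\bigr),\label{act}\\
y\circ x&=\pm\bigl(\psi\{g_{(3)},\varphi,g_{(1)}\},\ g'\star g_{(2)}\bigr).\label{comp}
\end{align}

\begin{theorem}\label{strict}
Formula \eqref{comp} defines a dg category $\F$ whose objects are all bimodules. Formula \eqref{act} defines a dg functor $M\mapsto C_*(A,M)$ from $\F$ to complexes.
\end{theorem}

\pf For a dg bicomodule $Y$, let $Y^\natural$ be the subcomplex on which the two coactions agree after transposing the factors. The map $\varepsilon\otimes1\otimes1$ identifies $\T(M)^\natural$ with $M\otimes\T$. Its inverse is
$$m\otimes c\mapsto\pm c_{(2)}\otimes m\otimes c_{(1)},$$
and the induced differential is the Hochschild differential (cf. \cite{Q}). The same holds over $\U$.

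The natural maps $Y^\natural\otimes Y'^\natural\to(Y\otimes Y')^\natural$ are associative. So Proposition \ref{bico} gives associative morphisms of non-normalized chain complexes. Substituting the inverse above gives \eqref{act} and \eqref{comp}.

In these formulas a letter $1$, from $A$ or from $\E$, either gives a letter $1$ of the result or enters a normalized cochain. So both operations descend to normalized chains. The identity of $M$ is the chain $(e)$. \epf

A morphism of bimodules $f$ gives a cycle $(fe)$. Composition with it is the map induced by $f$.

\section{The Fukaya category}

We write compositions from right to left, so the products $\bullet$ have their factors in the opposite order. In \cite{NT1} the twisted products are written without signs; the formulas below supply them.

\begin{theorem}\label{ainf}
The endomorphisms of $A$ are the objects of a strictly unital $A_\infty$ category with complexes of morphisms $\C(\alpha,\beta)$ and with $m_2$ equal to \eqref{p2}. There is an $A_\infty$ functor $\alpha\mapsto A_\alpha$ from it to $\F$ whose first component is a homotopy equivalence of complexes. The composition of this functor with $\rho$ has first component \eqref{p1}.
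\end{theorem}

\pf Define $\eta:\T\to\T(A_\alpha)$, $j:\T(A_\alpha)\to\T$ and $\sigma:\T(A_\alpha)\to\T(A_\alpha)$ by
\begin{gather*}
\eta(c)=\alpha(c_{(1)})\otimes1\otimes c_{(2)},\qquad
j(c\otimes m\otimes c')=(-1)^{|c|}\,c\,[m]\,\alpha(c'),\\
\sigma(c\otimes m\otimes c')=j(c\otimes m\otimes c'_{(1)})\otimes1\otimes c'_{(2)}.
\end{gather*}
Juxtaposition of words means concatenation. For $\varphi\in\E(A_\alpha,A_\beta)$, $D_0\in\Eab$ and $D\in\E$, put
$$\pi\varphi=\varphi\eta,\qquad h\varphi=(-1)^{|\varphi|}\varphi\sigma,\qquad
\iota D_0=e*D_0,\qquad \kappa(D,D_0)=(-1)^{|D|}(Dj)*D_0.$$
The last two convolutions use $\Delta_r$ and the product of $A$. Let $\pi_*$ and $h_*$ act on the first entry of a chain, and put
$$\iota_*(D_0,\dots,D_l)=(\iota D_0,D_1,\dots,D_l)-\epsilon\,(\kappa(D_l,D_0),D_1,\dots,D_{l-1}).$$
Here $\epsilon$ is the sign of moving $[D_l]$ to the front, and the second term is absent for $l=0$.

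\begin{lemma}\label{retr}
The maps $\iota_*$ and $\pi_*$ are morphisms of complexes between $\C(\alpha,\beta)$ and $\F(A_\alpha,A_\beta)$, and
$$\pi_*\iota_*=1,\qquad dh_*+h_*d=1-\iota_*\pi_*,\qquad \pi_*h_*=0,\quad h_*\iota_*=0,\quad h_*^2=0.$$
\end{lemma}

\pf Since $\alpha(a)\cdot1=1\cdot a$ in $A_\alpha$, the map $\eta$ commutes with $d$. Also $\Delta_l\eta=(\alpha\otimes\eta)\Delta$ and $\Delta_r\eta=(\eta\otimes1)\Delta$. So $\pi:\E(A_\alpha,A_\beta)\to\Eab$ is a morphism of dg $\E$-bimodules.

Next,
$$\tau j=e,\qquad \Delta j=(1\otimes j)\Delta_l+(j\otimes\alpha)\Delta_r,\qquad dj=-jd.$$
The first two identities are clear. The third can be checked after applying $\tau$, where it becomes $\delta e=0$. It follows that
$$d\sigma+\sigma d=1,\qquad \Delta_r\sigma=(\sigma\otimes1)\Delta_r,\qquad
\Delta_l\sigma=(1\otimes\sigma)\Delta_l+(j\otimes\eta)\Delta_r.$$
Indeed, in $d\sigma+\sigma d$ only the terms in which a letter acts on the inserted $1$ remain. They cancel in pairs, except the one in which the letter is $m$. Dually,
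$$\partial h+h\partial=1,\qquad h(\varphi D)=(h\varphi)D,\qquad h(D\varphi)=(-1)^{|D|}D(h\varphi)+\kappa(D,\pi\varphi).$$
These identities hold for non-normalized cochains too. Taking $D=\tau$ gives $\delta h+h\delta=1-\iota\pi$.

Thus $h_*$ anticommutes with every term of the Hochschild boundary except the one containing $D_l\varphi$. That term produces the second summand of $\iota_*$, which proves the homotopy formula.

Clearly $\pi\iota=1$ and $h\iota=0$. Each of $\pi\kappa$, $\pi h$, $h\kappa$ and $h^2$ evaluates a normalized cochain on a word containing $1$, so it vanishes. Finally, $\iota_*\pi_*$ is a morphism of complexes and $\pi_*$ is a surjective one. Hence $\iota_*$ is one too. \epf

We now use the transfer theorem \cite{Ma}. A deformation retract of the complexes of morphisms of a dg category carries an $A_\infty$ structure $(m_n)$, with an $A_\infty$ functor $(\iota_n)$ to that category. They are given by $m_1=d$, $\iota_1=\iota_*$ and, for $n\geq2$,
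$$\nu_n=\sum_{i+i'=n}\pm\,\iota_i\circ\iota_{i'},\qquad m_n=\pi_*\nu_n,\qquad \iota_n=-h_*\nu_n.$$
We have $\iota_*(1)=(e)$. The last three identities of the Lemma then show, by induction, that $\iota_n$ for $n\ge2$ and $m_n$ for $n\ge3$ vanish if an argument is $1$. So the structure is strictly unital.

It remains to compute $m_2$ and $\rho\iota_*$. We have
$$\pi\bigl(\psi\{g,\varphi,g'\}\bigr)(c)=\pm\psi\bigl(g\cdot\alpha c_{(1)},\ (\pi\varphi)(c_{(2)}),\ g'\cdot c_{(3)}\bigr),$$
and $\pi\kappa=0$. So for $x=(D_0,g)\in\C(\alpha,\beta)$ and $y=(E_0,\dots,E_r)\in\C(\beta,\gamma)$,
\begin{align*}
m_2(y,x)={}&\pm\bigl(D_0*E_0\{g_{(1)}\},\ [E_1|\dots|E_r]\star g_{(2)}\bigr)\\
&\pm\bigl(E_r\{\{g_{(4)},D_0,g_{(1)}\}\}*E_0\{g_{(2)}\},\ [E_1|\dots|E_{r-1}]\star g_{(3)}\bigr),
\end{align*}
where
$$E\{\{g,D_0,g'\}\}(c)=\pm E\bigl((g\cdot\alpha c_{(1)})\,[D_0(c_{(2)})]\,\beta(g'\cdot c_{(3)})\bigr).$$
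These are the two sums $\bullet_1$ and $\bullet_2$ of \cite[Section 5]{NT1}. Similarly, substituting the two terms of $\iota_*x$ in \eqref{act} gives the two sums that define \eqref{p1}. \epf

\section{Infinite chains}

From now on $k$ is a field, $A$ is ungraded, and dg bimodules are bounded complexes. The \emph{weight} of a chain $(\varphi,D_1,\dots,D_l)$ is the total number of arguments from $A$ taken by its entries. Its \emph{length} is $l$. Thus $\F=\bigoplus_w\F_w$, and only finitely many lengths occur in a given weight and degree.

Each $\F_w$ is a sum of spaces $\bigotimes_i\Hom(V_i,W_i)$. Define $\widehat\F_w$ by replacing these with $\Hom(\bigotimes V_i,\bigotimes W_i)$. Taking products in each degree, put
$$\F_\infty=\prod_w\F_w,\qquad \widehat\F=\prod_w\widehat\F_w.$$
Define $\C_\infty$ and $\widehat\C$ in the same way. Then $\C_\infty$ is the complex of infinite chains of \cite{NT1}, and $\widehat\C$ is its completion for the topology of pointwise convergence.

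Theorems \ref{strict} and \ref{ainf} hold for both versions. Indeed, every term of $y\circ x$ has weight at least that of $x$, and at least that of $y$ minus the length of $x$. Also, a chain of weight $w$ annihilates $C_n(A,M)$ for $n<w$. So all sums are finite in each weight. On given arguments, \eqref{comp} evaluates $x$ finitely many times and then substitutes the results in $y$. It therefore makes sense in $\widehat\F$ and is continuous there. The same is true of $d,\rho,\iota_*,\pi_*,h_*$, and all identities follow by density.

We use the following standard fact \cite[Theorems 7.1, 9.2]{Bo}. Let a complex have a complete Hausdorff decreasing filtration, indexed by $w\geq0$ and starting with the whole complex. If its spectral sequence degenerates at a finite page, then its cohomology is complete and Hausdorff, with associated graded space $E_\infty$. In particular, a filtered map which is a quasi-isomorphism on graded pieces is a quasi-isomorphism.

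\begin{theorem}\label{complete}
For every algebra $A$ and all bimodules $M,N$, the map
$$\rho:\widehat\F(M,N)\to\Hom\bigl(C_*(A,M),C_*(A,N)\bigr)$$
is a quasi-isomorphism. In particular,
$$H^*\widehat\C(\alpha,\beta)\iso\Hom\bigl(H_*(A,A_\alpha),H_*(A,A_\beta)\bigr).$$
\end{theorem}

\pf Filter the source by weight. Filter the target by the subspaces of operators vanishing on $C_n(A,M)$ for $n<w$. Both filtrations are complete and $\rho$ preserves them. The $w$-th graded piece of the target is
$$\Hom\bigl(M\otimes\oa[1]^{\otimes w},C_*(A,N)\bigr).$$

Consider a chain of weight $w$ and length $l$. The numbers of arguments of its entries are recorded by a sequence $0\le t_0\le\dots\le t_l\le w$. The entry $D_i$ takes $a_{t_{i-1}+1},\dots,a_{t_i}$, and $\varphi$ takes
$$a_{t_l+1},\dots,a_w,\ m,\ a_1,\dots,a_{t_0}.$$
Such sequences are the $l$-simplices of the standard simplex $\Delta^w$. So, before normalization, the part of length $l$ of $\widehat\F_w$ is, up to a shift,
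$$\Hom\bigl(M\otimes\oa[1]^{\otimes w},\ k[\Delta^w_l]\otimes N\otimes A^{\otimes l}\bigr).$$

On the graded piece, only the Hochschild boundary of the graded algebra $\E$ and the differentials of $M,N$ survive. The $i$-th face erases $t_i$ and applies the $i$-th Hochschild face to $N\otimes A^{\otimes l}$. The degeneracies repeat $t_i$ and insert $1$. Thus the second argument of $\Hom$ is the tensor product of two simplicial modules.

By \eqref{act}, the map induced by $\rho$ is summation over all sequences $(t_i)$. In other words, it is induced by $\Delta^w\to\Delta^0$. This is a simplicial homotopy equivalence, so $\rho$ is a quasi-isomorphism on every graded piece. \epf

\begin{corollary}\label{findim}
The restriction of $\rho$ to $\F_\infty(M,N)$ is a quasi-isomorphism for all bimodules $M,N$ if and only if $\dim A<\infty$.
\end{corollary}

\pf If $\dim A<\infty$, then $\F_\infty=\widehat\F$. Otherwise take $M=A\otimes\End_k(A)\otimes A$ and $N=A\otimes A$. Then $H_0(A,M)=\End_k(A)\otimes A$, and $H_0(A,N)=A$ by means of $y\otimes y'\mapsto y'y$.

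Suppose that a cycle $x$ of degree zero induces the map $\theta\otimes a\mapsto\theta(a)$. Let $\varphi$ be its component of length zero. Among its terms of length one, let $(\varphi_i,D_i)$ be the finitely many with $D_i\in\E^1$. Evaluate the component of $dx=0$ of weight one and length zero on $[a]\otimes m\otimes[\,]$. This gives
$$\varphi(am)\equiv a\varphi(m)\pm\sum_iD_i(a)\varphi_i(m)\pmod{[A,N]}.$$
For $m=1\otimes\theta\otimes1$, the class of the left side is $\theta(a)$. So every $\theta$ is a linear combination of operators $a\mapsto y'D(a)y$, where $D$ is the identity or one of the $D_i$. This gives $\dim\End_k(A)\le\dim A$, which is impossible. \epf

\section{Cochains modulo products}

To compute $\F_\infty$ we begin with the free bimodule. Restrict the cochains in $\E(A\otimes A,N)$ to the elements $c\otimes(a\otimes1)\otimes[\,]$. This gives a quotient dg $\E$-bimodule
$$L(N)=\bigoplus_w\Hom(\oa[1]^{\otimes w}\otimes A,N),$$
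on which $\E$ acts from the right through the projection $\E\to A$. Put $L=L(A)$, with $A$ acting from the right on the values. Write $C^\Pi_*$ for chains totalized by the product over weights, and put
$$K(N)=C_*^\Pi(\E,L\otimes_AN).$$

\begin{lemma}\label{free}
The natural maps
$$\F_\infty(A\otimes A,N)\to C^\Pi_*(\E,L(N))\leftarrow K(N)$$
are quasi-isomorphisms. Under them, $\rho$ corresponds to the map $K(N)\to\Hom(A,C_*(A,N))$ that evaluates the component of weight zero on $a\in A$.
\end{lemma}

\pf The kernel of $\E(A\otimes A,N)\to L(N)$ is contracted by
$$(h_1\varphi)(c,a\otimes a',c')=\pm\varphi(c,a\otimes1,[a']c').$$
The kernel of the surjection $L(N)\to N$, $f\mapsto f([\,],1)$, is contracted by
$$(h_2f)(c,a)=\pm f(c[a],1).$$
These are the usual contractions of the bar resolution. They are $\E$-bilinear on these kernels: the only exceptional term is the one in which a cochain from $\E$ takes the new letter, and it contains the image of $\varphi$, respectively of $f$. Likewise $h_2\otimes1$ contracts the kernel of $L\otimes_AN\to N$.

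A bilinear contraction, applied to the first entry, contracts $C^\Pi_*$. So all three complexes map quasi-isomorphically to $C^\Pi_*(\E,N)$. The last assertion follows from \eqref{act}, because the inclusion of $A\otimes1\subset C_0$ in $C_*(A,A\otimes A)$ is a quasi-isomorphism. \epf

We need cochains with values in another algebra $B$, which will be $A$ or a central subalgebra. Put
$$R_B=\bigoplus_w\Hom(\oa^{\otimes w},B),\qquad L_B=\bigoplus_w\Hom(\oa^{\otimes w}\otimes A,B).$$
The cup product makes $R_B$ a graded algebra and $L_B$ a left module over it. We omit its signs, which amounts to rescaling by a sign in each weight. The formula
$$(ufv)(a_1,\dots,a_w,a)=f(a_1,\dots,a_w,au)\,v$$
makes $L_B$ an $A$-$B$-bimodule, and these actions commute with $R_B$.

For a right $B$-module $P$, put
$$Q(P)=P\otimes_{R_B}L_B,$$
where $R_B$ acts on $P$ through $B$. Assume that $B$ is right Noetherian and $P$ is finitely generated. Then $P\otimes_B-$ commutes with products. So $Q^w(P)$ is the space of $P$-valued cochains modulo \emph{decomposable} ones, that is, modulo sums of products $g\ell$ with $g\in P\otimes_BR_B^{>0}$ and $\ell\in L_B$. In particular, $Q^0(P)=\Hom(A,P)$.

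Choose a linear map $\lambda:A\to k$ with $\lambda(1)=1$, and put
$$(df)(a_1,\dots,a_{w+2})=\lambda(a_1)f(a_2,\dots,a_{w+2})+\sum_{i=1}^{w+1}(-1)^if(\dots,a_ia_{i+1},\dots).$$
This preserves normalized cochains and, by the Leibniz rule, decomposable ones. The cochain $d^2f$ is, up to sign, the product of $f$ with the normalized cochain $\lambda(a_1a_2)-\lambda(a_1)\lambda(a_2)$. So $Q(P)$ is a complex of $A$-$B$-bimodules. For $B=P=A$, replacing $\lambda(a_1)$ by $a_1$ changes $df$ by a decomposable cochain. Hence $Q(A)$ is the complex $A\otimes_\E L$.

\begin{proposition}\label{key}
Let $B$ be right Noetherian and let $P$ be a finitely generated right $B$-module.
\begin{itemize}
\item[(a)] The graded left $R_B$-module $L_B$ is flat.
\item[(b)] Each $H^w(Q(P))$ is a union of subbimodules that are finitely generated over $B$.
\item[(c)] Let $X$ be a bounded complex of finitely generated projective $A$-$B$-bimodules which is perfect over $B$. Then $\Hom_{A\text{-}B}(X,Q^w(P))$ is acyclic for $w\ge1$.
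\end{itemize}
\end{proposition}

\pf Write $R=R_B$.

(a) Let $f_1,\dots,f_r\in R$ have weights $n_1\le\dots\le n_r$. We show, by induction on $r$, that the right module of relations $\sum f_ig_i=0$ is finitely generated. The elements $g_r\in B$ occurring in relations of weight $n_r$ form a right ideal $I$. Choose relations $z_1,\dots,z_s$ of this weight whose last components $b_1,\dots,b_s$ generate $I$.

Take a relation of weight $n\ge n_r$. Fixing its last $n-n_r$ arguments gives a relation of weight $n_r$, so $g_r$ takes values in $I$. Choosing a linear section of $B^s\to I$, we write $g_r=\sum b_jv_j$ with $v_j\in R$. After subtracting $\sum z_jv_j$, we have $g_r=0$. In weights below $n_r$ we have $g_r=0$ from the start. This completes the induction.

Now we follow Chase \cite{Ch}. Suppose $\sum f_i\ell_i=0$ with $\ell_i\in L_B$ homogeneous. For each element $a$ of a basis of $A$, express the relation $(\ell_i(-,a))_i$ through the finitely many generating relations. The coefficients, as functions of $a$, define elements of $L_B$. So $(\ell_i)$ is a combination of relations in $R$, which is the equational criterion for flatness.

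(b) Let $f$ represent a cocycle of weight $w$, so that $df=\sum g_i\ell_i$ is decomposable. Set the last argument equal to $u\in A$. For $w\ge1$ the left side becomes
$$d\bigl(f(-,u)\bigr)+(-1)^{w+1}uf.$$
On the right, the terms with $\ell_i$ of positive weight remain decomposable. The others become $g_i\,\ell_i(u)$, with $\ell_i(u)\in B$. So the classes of all $uf$ in $Q^w/dQ^{w-1}$ lie in the $B$-span of finitely many fixed elements $g_i$. For $w=0$ the same holds after adding the finitely generated module of maps $a\mapsto\lambda(a)p$, $p\in P$. Since $B$ is Noetherian, the bimodule generated by the class of $f$ is finitely generated over $B$.

(c) We have $L^w_B=\Hom_k(A,R^w)$. Therefore, as complexes of graded spaces,
$$\Hom_{A\text{-}B}(X,Q(P))=P\otimes_R\Hom_B(X,R).$$
Over $B$, the complex $X$ is homotopy equivalent to a bounded complex $Y$ of finitely generated projective modules. So the right side is homotopy equivalent to $P\otimes_B\Hom_B(Y,B)$, which lies in weight zero. \epf

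\section{Examples}

Let $Z$ be a finitely generated commutative algebra. For $Z$-modules $P,P'$, the space $\Hom_k(P,P')$ is a $Z\otimes Z$-module. We call the two factors the \emph{source} and the \emph{target}. An operator is finite when it generates a submodule finitely generated over the target. This notion does not change if $Z$ is replaced by a finitely generated subalgebra over which it is finite.

\begin{theorem}\label{centre}
Let $A$ be a finite module over a finitely generated central subalgebra $Z$. For finitely generated bimodules $M,N$ in degree zero, $\rho$ induces an isomorphism
$$H^n\F_\infty(M,N)\iso\prod_i\Homf\bigl(H_i(A,M),H_{i-n}(A,N)\bigr).$$
In particular, \eqref{ans} holds for all endomorphisms $\alpha,\beta$.
\end{theorem}

\pf By Noether normalization we may take $Z=k[t_1,\dots,t_d]$. The algebra $A^e=A\otimes A^{op}$ is finite over $S=Z\otimes Z$. The groups $H_i(A,M)$ and $H_i(A,N)$ are finitely generated $Z$-modules, because they are finitely generated over $S$ and the two actions of $Z$ agree on them.

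For an $S$-module $W$, let $\Gamma W$ be the union of its submodules that are finitely generated over the target. This is the functor of sections with supports finite over the target. Write $S=Z[x_1,\dots,x_d]$, where $x_i$ is $t_i$ in the source. The ideals $(p)=(p_1(x_1),\dots,p_d(x_d))$, with $p_i$ monic, are cofinal among the ideals defining such supports. Hence
$$R^i\Gamma W=\varinjlim\Ext^i_S(S/(p),W).$$
Here $S/(p)$ is free over the target, and it is resolved by the Koszul complex of $p$.

\begin{lemma}\label{exact}
If $P$ is finitely generated, then $R^i\Gamma\Hom_k(P,P')=0$ for $i>0$. Consequently $\Homf(-,P')$ is exact on finitely generated modules.
\end{lemma}

\pf We allow the source to be any finitely generated commutative algebra. If it is a polynomial ring and $P$ is free of rank one, then
$$\Ext^i_S(S/(p),\Hom_k(P,P'))=\Ext^i_Z(S/(p),P')=0\qquad(i>0).$$

For a finite map of source algebras, the extended ideals are cofinal among those defining our supports. So $R\Gamma$ commutes with restriction of scalars, by the independence theorem for local cohomology \cite[4.2.1]{BS}. We may therefore divide the source by the annihilator of $P$, and then replace it by a polynomial ring of dimension $\dim P$. Now $P$ has a free submodule whose quotient is zero or has smaller dimension. Induction and the long exact sequence finish the proof. \epf

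\begin{lemma}\label{res}
For $B=Z$ and $P$ finitely generated, $H^0Q(P)=\Homf(A,P)$, and $H^wQ(P)=0$ for $w>0$.
\end{lemma}

\pf Let $X$ be the Koszul complex of $p$ on $A\otimes Z$. It is perfect over the target, since $A$ has a finite resolution by finitely generated projective modules over the source. By Proposition \ref{key}(c), $R\Gamma Q^w(P)=0$ for $w\ge1$. By part (b), the cohomology of $Q(P)$ is $\Gamma$-torsion, and hence $\Gamma$-acyclic. The complex is bounded below, so
$$Q(P)\simeq R\Gamma Q(P)\simeq R\Gamma Q^0(P)=R\Gamma\Hom_k(A,P).$$
Now apply Lemma \ref{exact}. \epf

We first prove the Theorem for $M=A\otimes A$. Filter $K(N)$ by weight. Its associated graded complex is
$$\operatorname{Bar}(A,R_A,L_A)\otimes_{A^e}N,$$
where $\operatorname{Bar}$ is the normalized two-sided bar complex. In this formula $A^e$ acts on the outer factor $A$ and on the values of $L_A$. Each $L_A^w$ is a product of copies of $A$, so it is a flat right module \cite{Ch}. By Proposition \ref{key}(a), the part of weight $w$ of the bar complex is therefore a flat bimodule resolution of $Q^w(A)$. The differential $\delta$ lifts $d$ to these resolutions. Hence
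$$E_1^w=\Tor^{A^e}_*(Q^w(A),N),$$
with the differential induced by $d$.

Let $Q_Z$ be the complex $Q(Z)$ formed for $B=Z$. Its terms are flat over $Z$, by Proposition \ref{key}(a). Since $A$ is finitely presented over $Z$, we have $R_A=A\otimes_ZR_Z$ and $L_A=A\otimes_ZL_Z$. Thus $Q(A)=A\otimes_ZQ_Z$. For a flat $Z$-module $V$ there is a natural isomorphism
$$\Tor^{A^e}_j(A\otimes_ZV,N)=H_j(A,N)\otimes_ZV.$$
So $E_1$ consists of the complexes $Q(H_j(A,N))$. By Lemma \ref{res}, $E_2$ lies in weight zero and equals $\Homf(A,H_*(A,N))$.

Apply the naturality in $V$ to the evaluation maps $Q_Z^0\to Z$. Together with Lemma \ref{free}, it identifies the edge map with $\rho$. This proves the Theorem for free $M$ of finite rank.

For general $M$, choose a resolution $M_\bullet\to M$ by free bimodules of finite rank. The map
$$\F_\infty(M,N)\to\operatorname{Tot}^\Pi\F_\infty(M_\bullet,N)$$
is a quasi-isomorphism. Indeed, the graded pieces of the weight filtration depend only on the underlying vector space of the first argument, and the augmented resolution is contractible over $k$. The same is true for the target of $\rho$.

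Filter both total complexes by the index $i$ of $M_i$. On the first pages, $\rho$ is the inclusion of finite operators in all operators. By Lemma \ref{exact}, on the second pages it is the inclusion
$$\Homf(H_i(A,M),H_*(A,N))\subset\Hom_k(H_i(A,M),H_*(A,N)).$$
The spectral sequence of the target degenerates at this page, because $C_*(A,N)$ splits over $k$. By injectivity, so does that of the source. Thus $H^n\F_\infty(M,N)$ has a complete Hausdorff filtration whose graded pieces are the factors in the statement.

Finally, $S$ acts on $\F_\infty(M,N)$ through left multiplication by $Z$ on $M$ and $N$. This action preserves the filtration and commutes with $\rho$. The quotient of $H^n$ by any term of the filtration is a finite extension of $\Gamma$-torsion modules, so it is $\Gamma$-torsion. Hence every component of an operator in the image of $\rho$ is finite. We get a map to the stated product which is bijective on graded pieces, and therefore bijective. \epf

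\begin{corollary}
Let $A=k[X]$, where $X$ is any affine scheme of finite type. The map in \eqref{exp} is injective. It is surjective if and only if the fixed scheme $X^\alpha$ is finite or $X^\beta$ is empty.
\end{corollary}

\pf The groups $H_i(A,A_\alpha)$ are finitely generated modules over $H_0(A,A_\alpha)=k[X^\alpha]$. Every operator on a finite-dimensional module is finite. This proves sufficiency.

Conversely, let $X^\alpha$ be infinite and $X^\beta$ nonempty. Choose $t\in A$ whose powers are linearly independent in $k[X^\alpha]$. Choose a linear map $\theta:k[X^\alpha]\to k[X^\beta]$ with $\theta(t^n)=1$ if $n$ is a square, and $\theta(t^n)=0$ otherwise. If $\theta$ were finite, there would be a recurrence
$$\theta(t^{n+r})=\sum_{j<r}z_j\,\theta(t^{n+j})\qquad(n\ge0).$$
Taking $n+r$ to be a large square gives $1=0$. \epf

For nonsingular $X$ in characteristic zero, $\cH^*_\infty(1,1)$ is thus the ring of finite operators on $\Omega^*_{X/k}$, or its opposite if one composes in the order of $\bullet$. It contains the differential operators and the pullbacks by all maps $X\to X$.

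We turn to noncommutative examples. Call $A$ \emph{smooth} if it is a perfect bimodule over itself. Then $A$ has finite global dimension. Moreover, a complex of bimodules which is perfect on one side is a perfect bimodule, as one sees by tensoring it with a finite resolution of $A$. In particular, all $A_\alpha$ are perfect. Let $\cP$ be a small model of the dg category of bounded complexes of finitely generated projective bimodules that are perfect as right modules.

\begin{theorem}\label{smooth}
Let $A$ be smooth and right Noetherian, and let $M,N$ be perfect bimodules. Then $\F_\infty(M,N)$ is quasi-isomorphic to the Hochschild chain complex of $\cP$ with coefficients in
$$(X,Y)\mapsto R\Hom_{A^e}(M\otimes_AX,\ Y\otimes_AN).$$
This applies to $\C_\infty(\alpha,\beta)$ for all endomorphisms $\alpha,\beta$. In particular, $\cH^n_\infty(1,1)\simeq HH_{-n}(\cP)$.
\end{theorem}

\pf The functor $\F_\infty$ is exact in each argument. So we may assume that $M,N$ are bounded complexes of finitely generated projective bimodules. Put $W=\F_\infty(A\otimes A,A\otimes A)$. The bimodule endomorphisms of the two arguments give four commuting actions of $A$ on $W$, and by additivity
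\begin{equation}\label{add}
\F_\infty(M,N)=\Hom_{A^e}(M,N\otimes_{A^e}W).
\end{equation}

Regard $W$ as a bimodule by means of the two actions that multiply the first factor of $A\otimes A$ from the right. Proposition \ref{key}(a) shows that the projection $K(A\otimes A)\to Q(A)$ is a quasi-isomorphism in every weight. By Lemma \ref{free}, $W$ is therefore quasi-isomorphic to $Q(A)$ as a complex of bimodules.

Put $J=\Hom(C_*(A,A\otimes A),A)$. The augmentation $C_*(A,A\otimes A)\to A$, which sends $a\otimes a'$ to $a'a$, gives maps
$$W\xrightarrow{\ \rho\ }J\xleftarrow{\ \sim\ }\End_k(A).$$
They commute with all four actions. In the derived category of bimodules, they represent the projection $Q(A)\to Q^0(A)$.

For a complex of bimodules $V$, let
$$G(V)=\Hom_{A^e}(-,V)\otimes^L_{\cP}(-)$$
be the two-sided bar construction over $\cP$, with its evaluation map $G(V)\to V$. This is functorial, so it respects any additional actions on $V$. The functor $G$ preserves quasi-isomorphisms, cones and direct sums. Evaluation is a quasi-isomorphism for $V$ in $\cP$, and hence for $V$ in the localizing subcategory generated by $\cP$.

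This subcategory contains $W$. Indeed, a bimodule finitely generated on the right is perfect on the right, so it is quasi-isomorphic to an object of $\cP$. By Proposition \ref{key}(b), each $H^n(W)$ is a filtered union of such bimodules. Finally, the cohomology of $W$ is bounded below, so $W$ is a homotopy colimit of finite extensions of shifts of the $H^n(W)$.

By Proposition \ref{key}(c), the map $\Hom_{A^e}(X,W)\to\Hom_{A^e}(X,J)$ is a quasi-isomorphism for every $X$ in $\cP$. We obtain quasi-isomorphisms
$$W\leftarrow G(W)\to G(J)\leftarrow G(\End_kA)$$
that commute with all four actions.

Now $\Hom_{A^e}(X,\End_kA)$ is the right dual $X^\vee=\Hom_A(X,A)$, and the two remaining actions give its usual bimodule structure. So $G(\End_kA)$ is the Hochschild complex of $\cP$ with coefficients in $Y\otimes X^\vee$. The operation in \eqref{add} turns these coefficients into
$$\Hom_{A^e}(M,\ Y\otimes_AN\otimes_AX^\vee).$$
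Since $X$ is perfect on the right, the natural map from this complex to $\Hom_{A^e}(M\otimes_AX,Y\otimes_AN)$ is a quasi-isomorphism. \epf

\begin{remark}\rm
Smoothness cannot be omitted. Let $A=k[x]/(x^2)$ with $k$ countable. Every $H_i(A,A)$ is nonzero, so $\cH^0_\infty(1,1)=\prod_i\End H_i(A,A)$ is uncountable. But the dg category of bimodules perfect on the right has countably many quasi-isomorphism classes of objects, and countable $\Ext$ groups. Its Hochschild homology is therefore countable.
\end{remark}

\end{document}
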